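\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BH}{{\mathcal{B}_H}}
\newcommand{\BE}{{\mathcal{B}_E}}
\newcommand{\Cd}{{\mathcal{C}(d)}}

\begin{document}
\title{On Waiting Times in Heterogeneous Dynamic Markets:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the dynamic exchange market of Ashlagi, Burq, Jaillet and Manshadi, in which some agents are hard to match and the rest are easy to match. Their main theorem gives the exact asymptotic waiting time of hard-to-match agents under myopic bilateral matching. Its proof rests on concentration bounds for a two-dimensional random walk. We prove the full theorem in about a page, from flow balance and Jensen's inequality, without bounding the number of easy-to-match agents.

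The same argument yields their theorems on reversed priorities and on chains, with no coupling. Each of those two theorems leaves a constant undetermined. A short additional argument shows that both constants take the values the authors conjectured.
\end{abstract}

\section{Introduction}

In a dynamic exchange market, such as a kidney exchange program, agents arrive over time and wait until they can trade their item for a compatible one. How long they wait depends on who else arrives, on who has priority, and on whether trades are bilateral or run along chains.

\citet{ABJM}, henceforth ABJM, quantify these effects in a model with hard-to-match ($H$) and easy-to-match ($E$) agents. The two types arrive at rates $\lambda_H$ and $\lambda_E$, and accept a given item with probabilities $p_H\to0$ and $p_E$. The main theorem of ABJM concerns bilateral matching with priority to $H$ agents. It states that these agents wait for a time of order $1/p_H$ if $\lambda_H<\lambda_E$ and of order $1/p_H^2$ if $\lambda_H>\lambda_E$, and it identifies both constants. Our purpose is to give a simpler proof of this theorem. We also treat its two companions.

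\medskip\noindent{\bf Bilateral matching.}
The upper bound on the waiting time is the easy half, and we prove it essentially as ABJM do. For the lower bound, they first establish two general concentration lemmas for two-dimensional walks. They then use the right tail of the number of $H$ agents to bound the right tail of the number of $E$ agents, and use the latter to bound the left tail of the number of $H$ agents. Each of these steps is carried out separately in the two regimes.

Two observations replace that argument. First, waiting $E$ agents affect the drift of the number of $H$ agents only by matching with arriving $H$ agents, and the \emph{rate} of such matches is easy to bound. While at most $k$ agents of type $E$ wait, it is $O(kp_H)$. Any removal from a level above $k$ must be offset by an $E$ agent who joins the market after failing to match with at least $k$ agents of her own type, and this is exponentially unlikely in $k$. Second, the rest of the drift is a \emph{convex} decreasing function of the number of $H$ agents. Jensen's inequality therefore bounds the mean from below directly. The two regimes are distinguished only in the last step, when a scale is chosen.

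\medskip\noindent{\bf Chain matching.}
Every agent looks for a successor exactly once, at the moment she receives an item. Counting these searches gives a recursive inequality for the number of $H$ agents, and the upper bound of ABJM follows. Jensen's inequality again supplies a lower bound.

\subsection{Related work}

The closest work is ABJM, whose results we cite by their numbers in the arXiv version. The model and all the constants in Section~\ref{sec:results} are theirs, as theorems or as conjectures. Several ingredients below also come from that paper. Our Lemma~\ref{lem:tail} is a standard birth-and-death estimate and amounts to a special case of their Lemma~2. Our Proposition~\ref{prop:upper} follows their Proposition~4, and we use their Lyapunov function for stability. They also write down the zero-drift equation, and guess the constants by moving the expectation inside it. Our point is that, after one term is removed, this move is a valid inequality in just the direction that was difficult.

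\citet{AAGK} study the model with one type, where the bilateral market is a birth-and-death chain, and \citet{BM} study algorithms for chains in that model. For markets with departures, \citet{ALO} and \citet{KZ} prove concentration of the stationary pool size, and \citet{ANS} handle two types by coupling. \citet{SJM} use drift inequalities to prove stability of multiclass random matching. We know of no earlier alternative proof of the theorems of ABJM, or of their two conjectured limits.

Extracting moment bounds from zero-drift identities is standard in queueing theory; see \citet{GZ} and \citet{ES}. The appendix uses an elementary form of the perturbed test function method \citep{Kushner}.

\subsection{Organization}

Section~\ref{sec:model} sets up the model and Section~\ref{sec:results} states the results. Subsection~\ref{sec:BH} contains the whole proof of the main theorem, and the rest of Section~\ref{sec:proofs} proves the two companion theorems. Section~\ref{sec:final} offers final comments. The two conjectured limits are proved in the appendix, on which nothing else depends.

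\section{Model}\label{sec:model}

Agents of types $H$ and $E$ arrive by independent Poisson processes with rates $\lambda_H,\lambda_E>0$, and we put $\lambda=\lambda_H+\lambda_E$. Each agent brings one item and waits until she receives one. An agent of type $T$ accepts the item of another agent with probability $p_T$, independently over ordered pairs. We assume $0<p_H<p_E\le1$ and use the convention $0^0=1$. All asymptotic notation refers to $p_H\to0$ with the other parameters fixed.

\begin{definition}[\textit{BilateralMatch(T)}, or $\mathcal B_T$, for $T\in\{H,E\}$]
A waiting agent is a possible partner of an arriving agent if each accepts the other's item. The arriving agent leaves with a possible partner, of type $T$ if there is one. If she has no possible partner, she waits.
\end{definition}

\begin{definition}[\textit{ChainMatch(d)}, or $\Cd$]
The market always holds $d\ge1$ \emph{bridge agents}, who have an item to give and need none. An arriving agent who accepts none of their items waits. Otherwise she receives one of these items, its owner leaves, and a \emph{segment} begins. Each agent who receives an item at once makes a \emph{search} for a waiting agent who accepts hers, preferring type $H$. If she finds one, she passes on her item and leaves. If not, she becomes a bridge agent and the segment ends.
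\end{definition}

Remaining ties are broken at random. No policy inspects an ordered pair twice, so the numbers $(h,e)$ of waiting agents of the two types form a Markov chain. We restrict it to the states reachable from $(0,0)$. It is then irreducible, because every state leads back to $(0,0)$.

By Foster's criterion \citep[Chapter~5]{Bremaud}, an irreducible discrete-time chain is positive recurrent if some nonnegative function has finite expected increments that are at most a negative constant outside a finite set. We apply this at arrival epochs to $m=h+e$, with $p_H$ fixed. Under a bilateral policy the expected increment is at most $2(1-p_H^2)^m-1$. Under $\Cd$, a segment begins with probability at least $p_H$, so for $m>k$ the expected increment is at most $1-p_Hk(1-(1-p_H)^{m-k})^k$; take $k=\lceil 3/p_H\rceil$. Both bounds are below $-1/2$ for large $m$.

The arrival rate does not depend on the state, so the chain has the same stationary law at arrival epochs as in continuous time. Let $(H,E)$ have this law. By Little's law, the average waiting time of $H$ agents is
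\[
 w_H=\E[H]/\lambda_H .
\]
A superscript on $w_H$ indicates the policy. We will use stationarity mostly in the form of \emph{flow balance}: jumps into any set of states occur at the same mean rate as jumps out of it.

\section{Main results}\label{sec:results}

\subsection{Bilateral matching}

We begin with the main theorem.

\begin{theorem}[ABJM, Theorem 1]\label{th:BH}
The \textit{BilateralMatch(H)} policy has the following steady-state waiting times.
\begin{itemize}
\item[-] If $\lambda_H<\lambda_E$, then $\displaystyle \lim_{p_H\to0}p_Hw_H^\BH=\frac1{p_E\lambda_H}\ln\frac{\lambda_E}{\lambda_E-\lambda_H}$.
\item[-] If $\lambda_H>\lambda_E$, then $\displaystyle \lim_{p_H\to0}p_H^2w_H^\BH=\frac1{\lambda_H}\ln\frac{2\lambda_H}{\lambda_H+\lambda_E}$.
\end{itemize}
\end{theorem}

Reversing the priority preserves both scalings.

\begin{theorem}[ABJM, Theorem 2]\label{th:BE}
The \textit{BilateralMatch(E)} policy has the following steady-state waiting times.
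\begin{itemize}
\item[-] If $\lambda_H<\lambda_E$, then
\[
\frac1{p_E\lambda_H}\ln\frac{\lambda_E}{\lambda_E-\lambda_H}\le\liminf_{p_H\to0}p_Hw_H^\BE\le\limsup_{p_H\to0}p_Hw_H^\BE\le\frac1{p_E\lambda_H}\ln\frac{2\lambda_E}{\lambda_E-\lambda_H}.
\]
\item[-] If $\lambda_H>\lambda_E$, then $\displaystyle \lim_{p_H\to0}p_H^2w_H^\BE=\frac1{\lambda_H}\ln\frac{2\lambda_H}{\lambda_H+\lambda_E}$.
\end{itemize}
\end{theorem}

ABJM leave the gap in the first case open. The limit exists and has the value suggested by their heuristic.

\begin{proposition}\label{prop:exactBE}
If $\lambda_H<\lambda_E$, then $\displaystyle\lim_{p_H\to0}p_Hw_H^\BE=\frac1{p_E\lambda_H}\ln\frac{\lambda_E+\lambda_H}{\lambda_E-\lambda_H}$.
\end{proposition}

\subsection{Chain matching}

\begin{theorem}\label{th:chain}
For every fixed $d\ge1$, the \textit{ChainMatch(d)} policy satisfies
\begin{align*}
\limsup_{p_H\to0}p_Hw_H^\Cd&\le\frac1{\lambda_H}\ln\Big(1+\frac{\lambda_H}{\lambda_E(1-(1-p_E)^d)}\Big),\\
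\liminf_{p_H\to0}p_Hw_H^\Cd&\ge\frac1{\lambda_H}\ln\Big(1+\frac{\lambda_H}{\lambda_E}\Big).
\end{align*}
\end{theorem}

The first bound is Theorem~3 of ABJM. When $p_E=1$ the two bounds agree, which is their Proposition~1. They conjecture that the same limit holds when $p_E<1$, and it does.

\begin{proposition}\label{prop:exactC}
For all fixed $d\ge1$ and $p_E\in(0,1]$, $\displaystyle\lim_{p_H\to0}p_Hw_H^\Cd=\frac1{\lambda_H}\ln\Big(1+\frac{\lambda_H}{\lambda_E}\Big)$.
\end{proposition}

\section{Analysis of the policies}\label{sec:proofs}

\subsection{The \textit{BilateralMatch(H)} policy}\label{sec:BH}

Let
\[
a=1-p_H^2,\qquad b=1-p_Ep_H,\qquad c=1-p_E^2
\]
be the probabilities that a pair of types $HH$, $HE$ or $EE$ cannot swap. Write $U_Z$ and $D_Z$ for the rates at which a count $Z$ goes up and down by one. By the definition of $\BH$, in state $(H,E)$,
\begin{align*}
U_H&=\lambda_Ha^Hb^E, & D_H&=\lambda_H(1-a^H)+\lambda_E(1-b^H),\\
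U_E&=\lambda_Eb^Hc^E, & D_E&=\lambda_Ha^H(1-b^E)+\lambda_Eb^H(1-c^E).
\end{align*}
With the notation $\E[X;A]=\E[X\mathbf 1_A]$, flow balance for the set $\{Z\le z\}$ reads
\begin{equation}\label{eq:flow}
\E[U_Z;\,Z=z]=\E[D_Z;\,Z=z+1].
\end{equation}
The drift of $H$ splits as
\begin{equation}\label{eq:drift}
U_H-D_H=F(H)-R,\qquad F(t)=2\lambda_Ha^t+\lambda_Eb^t-\lambda,\qquad R=\lambda_Ha^H(1-b^E).
\end{equation}
The function $F$ is convex and decreasing on $[0,\infty)$, and $R$ is the first term of $D_E$. We will locate $\E[H]$ near the zero of $F$.

\begin{lemma}\label{lem:tail}
Let $Z$ be a nonnegative integer random variable, and let $t\ge0$ and $0\le u<v$. If $v\,\Prob[Z=z+1]\le u\,\Prob[Z=z]$ for all integers $z\ge t$, then $\E[(Z-t)^+]\le v/(v-u)$.
\end{lemma}

\begin{proof}
Let $P_j=\Prob[Z\ge\lceil t\rceil+j]$. Summing the hypothesis over $z\ge\lceil t\rceil+j$ gives $vP_{j+1}\le uP_j$. Hence $\E[(Z-t)^+]\le\sum_{j\ge0}P_j\le\sum_{j\ge0}(u/v)^j=v/(v-u)$.
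\end{proof}

\begin{proposition}[Upper bound]\label{prop:upper}
If $t\ge0$ and $F(t)<0$, then $\E[H]\le t+\lambda/|F(t)|$.
\end{proposition}

\begin{proof}
On $\{H\ge t\}$ we have $U_H\le u:=\lambda_Ha^t$ and $D_H\ge v:=\lambda_H(1-a^t)+\lambda_E(1-b^t)$. Here $v-u=-F(t)$ and $v\le\lambda$. By \eqref{eq:flow}, Lemma~\ref{lem:tail} applies to $H$.
\end{proof}

In particular $\E[H]$ is finite, since $F(t)<0$ for large $t$.

\begin{proposition}[Lower bound]\label{prop:lower}
$F(\E[H])\le\E[R]=O\big(p_H\ln(1/p_H)\big)$.
\end{proposition}

\begin{proof}
Summing \eqref{eq:flow} over $z$ gives $\E[U_H-D_H]=0$. So Jensen's inequality and \eqref{eq:drift} give
\[
F(\E[H])\le\E[F(H)]=\E[R].
\]
Let $k\ge1$ be an integer. On $\{E\le k\}$ we have $R\le\lambda_H(1-b^k)\le\lambda_Hkp_H$. For the remaining states, use $R\le D_E$ and sum \eqref{eq:flow} with $Z=E$ over $z\ge k$:
\[
\E[R;\,E>k]\le\E[D_E;\,E>k]=\E[U_E;\,E\ge k]\le\lambda_Ec^k .
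\]
Thus $\E[R]\le\lambda_Hkp_H+\lambda_Ec^k$. Take $k=\lceil p_E^{-2}\ln(1/p_H)\rceil$, so that $c^k\le p_H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:BH}]
Define a scale $n$, and a strictly decreasing function $f$ with zero $x^*>0$, as follows:
\[
\begin{array}{llll}
\lambda_H<\lambda_E:\quad & n=\dfrac1{p_Ep_H},\quad & f(x)=\lambda_E\exp(-x)-(\lambda_E-\lambda_H),\quad & x^*=\ln\dfrac{\lambda_E}{\lambda_E-\lambda_H};\\[3ex]
\lambda_H>\lambda_E: & n=\dfrac1{p_H^2}, & f(x)=2\lambda_H\exp(-x)-(\lambda_H+\lambda_E), & x^*=\ln\dfrac{2\lambda_H}{\lambda_H+\lambda_E}.
\end{array}
\]
Fix $x>0$. The pair $(a^{xn},b^{xn})$ tends to $(1,\exp(-x))$ in the first case and to $(\exp(-x),0)$ in the second. In both cases $F(xn)\to f(x)$.

If $x>x^*$, then $f(x)<0$, and Proposition~\ref{prop:upper} gives $\E[H]\le xn+O(1)$. If $x<x^*$, then $f(x)>0$, so Proposition~\ref{prop:lower} gives $F(\E[H])<F(xn)$ for small $p_H$, and hence $\E[H]>xn$. Therefore $\E[H]/n\to x^*$. Dividing by $\lambda_H$ gives the theorem.
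\end{proof}

\begin{remark}
The two propositions also cover $\lambda_H=\lambda_E$, which Theorem~\ref{th:BH} omits. Then $F(t)=\lambda_H(b^t-2(1-a^t))$. With $n=\ln(1/p_H)/(p_Ep_H)$ we get $F(xn)\sim\lambda_Hp_H^x$ for $0<x<1$, and $F(n)\sim-2\lambda_Hp_H\ln(1/p_H)/p_E$. So $xn<\E[H]\le n+o(n)$ for small $p_H$, and $w_H^\BH\sim\ln(1/p_H)/(\lambda_Hp_Ep_H)$.
\end{remark}

\subsection{The \textit{BilateralMatch(E)} policy}\label{sec:BE}

Under $\BE$ the rates $U_H$ and $U_E$ are as before, while
\[
D_H=\lambda_Hb^E(1-a^H)+\lambda_Ec^E(1-b^H),\qquad D_E=\lambda_H(1-b^E)+\lambda_E(1-c^E).
\]

\begin{proof}[Proof of Theorem~\ref{th:BE}]
Keep the definitions of $F$, $R$, $n$, $f$ and $x^*$. Now $U_H-D_H\ge F(H)-R$, so $\E[F(H)]\le\E[R]$. Since $R\le D_E$ still holds, so does Proposition~\ref{prop:lower}. As above, $\liminf\E[H]/n\ge x^*$, which gives both lower bounds.

For the upper bounds consider $N=H+E$, which moves by $\pm1$ at every arrival. Because $c\le b\le a$, on $\{N\ge t\}$ we have $U_N\le u:=\lambda_Ha^t+\lambda_Eb^t$ and $D_N\ge v:=\lambda-u$. Put $G(t)=u-v=F(t)+\lambda_Eb^t$. By \eqref{eq:flow} and Lemma~\ref{lem:tail},
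\begin{equation}\label{eq:tailBE}
\E[(H-t)^+]\le\E[(N-t)^+]\le\lambda/|G(t)|\qquad\text{whenever }G(t)<0.
\end{equation}
Thus $\limsup\E[H]/n\le x$ whenever $G(xn)$ has a negative limit. If $\lambda_H>\lambda_E$, the limit is $f(x)$, which is negative for $x>x^*$. If $\lambda_H<\lambda_E$, it is $2\lambda_E\exp(-x)-(\lambda_E-\lambda_H)$, which is negative for $x>\ln(2\lambda_E/(\lambda_E-\lambda_H))$.
\end{proof}

The bounds $u$ and $v$ are the rates of the auxiliary chain to which ABJM couple the market in their Lemma~6.

\subsection{The \textit{ChainMatch(d)} policy}\label{sec:chain}

Put $q=1-p_H$, $r=1-p_E$ and $\pi(h)=\Prob[H=h]$. In every state, $H$ agents join the waiting agents at rate $\mu$ and segments begin at rate $\Lambda$, where
\[
\mu=\lambda_Hq^d\to\lambda_H,\qquad \Lambda=\lambda_H(1-q^d)+\lambda_E(1-r^d)\to\Lambda_0:=\lambda_E(1-r^d).
\]
A search is \emph{at level $h$} if $h$ agents of type $H$ are waiting, not counting the searcher. It then finds an $H$ agent with probability $1-q^h$. Let $\nu(h)$ be the stationary rate of searches at level $h$, that is, $\lambda$ times their expected number per arrival.

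\begin{proof}[Proof of Theorem~\ref{th:chain}]
A segment enters $\{H\le h\}$ exactly when one of its searches finds an $H$ agent at level $h+1$, and it can do so only once. Flow balance therefore gives
\begin{equation}\label{eq:flowC}
\mu\pi(h)=(1-q^{h+1})\,\nu(h+1).
\end{equation}
Searches at level $h$ are made at rate $\Lambda\pi(h)$ by arriving agents. By \eqref{eq:flowC}, they are also made at rate $\mu\pi(h)$ by $H$ agents who have just been found at level $h+1$. So $\nu(h)\ge(\Lambda+\mu)\pi(h)$, and
\begin{equation}\label{eq:recC}
\mu\pi(h)\ge(\Lambda+\mu)(1-q^{h+1})\,\pi(h+1).
\end{equation}
Fix $x>\ln(1+\lambda_H/\Lambda_0)$. Apply Lemma~\ref{lem:tail} with $t=x/p_H$, $u=\mu$ and $v=(\Lambda+\mu)(1-q^t)$. Since $v-u\to\Lambda_0-(\Lambda_0+\lambda_H)\exp(-x)>0$, we get
\begin{equation}\label{eq:tailC}
\E[(H-x/p_H)^+]=O(1).
\end{equation}
This proves the upper bound.

An arrival changes $N=H+E$ by one minus the number of searches it sets off. Summing flow balance over the sets $\{N\le j\}$ shows that this change has mean zero. Hence $\sum_h\nu(h)=\lambda$. The function $y\mapsto1/(1-q^y)=\sum_{j\ge0}q^{jy}$ is convex for $y>0$, so \eqref{eq:flowC} and Jensen's inequality give
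\[
\lambda\ge\sum_{h\ge0}\nu(h+1)=\E\Big[\frac{\mu}{1-q^{H+1}}\Big]\ge\frac{\mu}{1-q^{\E[H]+1}} .
\]
Thus $q^{\E[H]+1}\le1-\mu/\lambda\to\lambda_E/\lambda$. Taking logarithms gives $\liminf p_H\E[H]\ge\ln(\lambda/\lambda_E)$.
\end{proof}

ABJM obtain \eqref{eq:recC}, with equality, for a modified market in which $E$ agents never wait. They then compare the two markets by a coupling.

\section{Final comments}\label{sec:final}

The proof of Theorem~\ref{th:BH} never estimates the distribution of $E$. Under $\BH$ that task is awkward, because $E$ agents are removed slowly when many $H$ agents wait. The rate at which they are removed from high levels is much easier to control, since it equals the rate at which they reach those levels. The same exchange of a probability for a rate may help in markets with more types.

Propositions~\ref{prop:exactBE} and~\ref{prop:exactC} confirm two conclusions that ABJM supported by simulation. When $H$ agents are the minority, giving them priority shortens their wait by a constant factor. Under chains, their limiting normalized wait depends on neither $p_E$ nor the fixed number $d$ of bridge agents.

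\appendix
\section{Proofs of Propositions~\ref{prop:exactBE} and~\ref{prop:exactC}}

In this appendix the policy is either $\BE$ with $\lambda_H<\lambda_E$, or $\Cd$. By \eqref{eq:tailBE} and \eqref{eq:tailC}, $\E[(p_HH-x)^+]\to0$ for every large constant $x$. Hence $\E[H]=O(1/p_H)$, and it suffices to find the limit of $p_HH$ in probability.

We first check that $\E[E]=O(1)$.
\begin{itemize}
\item[-] Under $\BE$, choose a constant $t$ with $c^t\le1/4$. By \eqref{eq:flow}, Lemma~\ref{lem:tail} applies to $E$ with $u=\lambda_E/4$ and $v=3\lambda_E/4$.
\item[-] Under $\Cd$, let $\pi'$ be the law of $E$ and put $\mu'=\lambda_Er^d$. Segments that begin with $e$ waiting $E$ agents occur at rate $\Lambda\pi'(e)$. By flow balance, removals of an $E$ agent that leave $e$ of them occur at rate $\mu'\pi'(e)$. After either event, the first search that finds no $H$ agent finds an $E$ agent with probability $1-r^e$. Therefore $\mu'\pi'(e)=(\Lambda+\mu')(1-r^{e+1})\pi'(e+1)$. Choose a constant $t$ with $\lambda r^t\le\lambda_Ep_E/2$. Since $\Lambda\ge\lambda_Ep_E$ and $\Lambda+\mu'\le\lambda$, Lemma~\ref{lem:tail} applies with $u=\mu'$ and $v=\mu'+\lambda_Ep_E/2$.
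\end{itemize}

Next we divide the effect of one arrival in steady state into \emph{steps}, each changing one coordinate of a pair $(h,s)$ by $\pm1$. Under $\BE$ we take $s=e$, and there is one step. Under $\Cd$ we take $s=e+1$ during a segment and $s=e$ otherwise. (The heuristic in Appendix~E of ABJM also unfolds segments one search at a time.) The first step is the arrival, which raises $h$ with probability $\mu/\lambda$ and raises $s$ otherwise. Each search is a further step, which lowers $h$ with probability $1-q^h$ and lowers $s$ otherwise.

Under both policies, $(h,s)$ has the law of $(H,E)$ before the first step and after the last. Only the first step can raise $s$. The expected number of steps is at most two; for $\Cd$ this follows from $\sum_h\nu(h)=\lambda$. The next lemma says that the drifts still nearly vanish when they are given slowly varying weights.

\begin{lemma}\label{lem:weights}
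Suppose that $g_i(h)=O(1)$ and $g_i(h+1)-g_i(h)=O(p_H)$ uniformly in $h$, for $i=1,2$. Then, with $h$ evaluated before each step,
\[
M:=\E\sum_{\rm steps}\big(g_1(h)\,\Delta h+g_2(h)\,\Delta s\big)=O(\sqrt{p_H}).
\]
\end{lemma}

\begin{proof}
Let $k=\lceil p_H^{-1/2}\rceil$ and $\Psi(h,s)=\sum_{j<h}g_1(j)+g_2(h)\min(s,k)$. As $\Psi(H,E)$ is integrable, the total change of $\Psi$ has mean zero. Each step changes $\Psi$ by $g_1(h)\Delta h+g_2(h)\Delta s+O(kp_H)$, unless it moves $s$ between two values that are both at least $k$. In that case the error is $O(1)$. The expected number of such upward steps is at most $\Prob[E\ge k]=O(1/k)$. The expected number of such downward steps is the same, because the total change of $(s-k)^+$ has mean zero. Hence $M=O(kp_H+1/k)$.
\end{proof}

In each case we now choose the weights so that $M$ is, up to a small error, the mean of a square.

\begin{proof}[Proof of Proposition~\ref{prop:exactBE}]
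The rates of Subsection~\ref{sec:BE} satisfy
\begin{align*}
U_H-D_H&=\lambda_H-\lambda_Ec^E(1-b^H)+O(p_H^2H+p_HE),\\
U_E-D_E&=\lambda_Ec^E(1+b^H)-\lambda_E+O(p_HE),
\end{align*}
and $\E[p_H^2H+p_HE]=O(p_H)$. Let $\phi(h)=\lambda_H(1+b^h)-\lambda_E(1-b^h)$, and take $g_1(h)=(1+b^h)\phi(h)$ and $g_2(h)=(1-b^h)\phi(h)$. The terms containing $c^E$ cancel, leaving
\[
\lambda M=\E\big[g_1(H)(U_H-D_H)+g_2(H)(U_E-D_E)\big]=\E[\phi(H)^2]+O(p_H).
\]
By Lemma~\ref{lem:weights}, $\phi(H)\to0$ in probability. This means that $b^H\to(\lambda_E-\lambda_H)/\lambda$, so $p_Ep_HH\to\ln(\lambda/(\lambda_E-\lambda_H))$ in probability.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exactC}]
Let $\phi(h)=q^h-1+\mu/\lambda$, and take $g_1(h)=q^h\phi(h)$ and $g_2(h)=-(1-q^h)\phi(h)$. Given the past, the mean contribution of a search at level $h$ is $-(1-q^h)g_1(h)-q^hg_2(h)=0$. That of the first step is
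\[
\frac\mu\lambda\,g_1(H)+\Big(1-\frac\mu\lambda\Big)g_2(H)=\phi(H)^2 .
\]
The contributions are bounded and their number has finite mean, so $M=\E[\phi(H)^2]$. By Lemma~\ref{lem:weights}, $q^H\to\lambda_E/\lambda$ in probability, and hence $p_HH\to\ln(\lambda/\lambda_E)$ in probability.
\end{proof}

\end{document}
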